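\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE Steady state, current statistics and relaxation of a partially
asymmetric exclusion model under reverse bias}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve, for large system size $N$, the statics and the slow dynamics of the
open exclusion process when the boundaries drive a current against the bulk
bias $q>1$. A positive series for the normalisation is expanded to all orders
in theta functions. It shows that the accepted asymptotic formula for the
current lacks a factor which depends on the parity of $N$, and it gives a
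formula valid uniformly in $1<q<\infty$. We then prove that the rescaled Markov
matrix, with a counting field, approaches a deformed oscillator in the norm
resolvent sense, with an exponentially small error. This determines the whole
steady state, the density profile, all cumulants of the current, every
low-lying relaxation rate and the mixing time, including their amplitudes. The
reduction does not use integrability. It holds for arbitrary bounded bond
disorder, and throughout the window in which weak opposing boundary rates
reverse the current.
\end{abstract}

\section{Introduction}

The asymmetric exclusion process with open boundaries is a standard example of
a system held out of equilibrium by its surroundings \cite{Liggett}. Its
boundary-induced phase transitions \cite{Krug} were located exactly for total
asymmetry in \cite{DEHP,SD}. The matrix method of \cite{DEHP} was then carried
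over to particles which hop to the right at rate $1$ and to the left at rate
$q<1$ \cite{Sandow,Sasamoto}.

Blythe, Evans, Colaiori and Essler \cite{BECE} found a finite sum for the
normalisation $Z_N$ which holds for every $q$. They used it to identify a
\emph{reverse bias} phase at $q>1$. For entry rate $\alpha$ on the left and
exit rate $\beta$ on the right they gave the current in this phase as
\begin{equation}\label{old}
J\sim(q-1)\sqrt{ab}\;q^{-N/2+1/4},\qquad
a=\frac{\alpha}{q-1+\alpha},\quad b=\frac{\beta}{q-1+\beta}.
\end{equation}
The phase matters beyond this one model, since stretches of reversed bias
limit transport through disordered media \cite{RB,JSI}.

Most later progress concerns forward bias. The solution was extended to four
boundary rates \cite{USW}, with explicit finite sums for $Z_N$ \cite{CSSW}, and
the steady state is now understood in great detail \cite{BW,SY}. Relaxation
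rates follow from the Bethe ansatz \cite{dGE}. There is also a parametric
representation of the current cumulants at finite size \cite{GLMV}, though we
know of no evaluation of it in the reverse bias phase.

For reverse bias, (\ref{old}) has remained the accepted result. It is quoted,
for instance, by de Gier, Finn and Sorrell \cite{dGFS}, who inferred a
relaxation rate of order $q^{-N/2}$ from an assumed pattern of Bethe roots.
The strongest rigorous statement we know is due to Gantert, Nestoridi and
Schmid \cite{GNS}: the mixing time obeys
$N^{-1}\ln t_{\rm mix}\to\frac12\ln q$.

Here we determine the amplitudes as well as the exponents. We show that
(\ref{old}) is not the true asymptotic form, except for special boundary
rates, and we replace it by a formula which holds uniformly down to the
symmetric point. Our main result goes beyond the steady state. It reduces the
process to a single tridiagonal operator, with a controlled error, for a class
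of models most of which have no known matrix product solution.

Section~\ref{sec:model} defines the model. In section~\ref{sec:Z} we obtain a
series for the normalisation (\ref{Zseries}), its expansion (\ref{Zexp}) and
the current (\ref{Jfixed}), (\ref{Junif}). Section~\ref{sec:red} derives the
reduction (\ref{main}). In section~\ref{sec:phase} we deduce the steady state
(\ref{ness}), the spectrum (\ref{spec}), (\ref{speceq}), the current
fluctuations (\ref{fano}) and the mixing time (\ref{mix}).
Section~\ref{sec:disc} is a discussion. The estimates are proved in four
appendices.

\section{Model definition}\label{sec:model}

Each site $i=1,\dots,N$ has an occupation number $\tau_i\in\{0,1\}$. We write
$\sigma_i=1-\tau_i$ and $M=\sum_i\tau_i$. Subject to exclusion, the following
moves occur.
\begin{center}
\begin{tabular}{lc}
\textbf{Move}&\textbf{Rate}\\
Hop from $i$ to $i+1$&$c_i$\\
Hop from $i+1$ to $i$&$qc_i$\\
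Entry at site $1$, exit from site $N$&$\alpha$, $\beta$\\
Exit from site $1$, entry at site $N$&$\gamma$, $\delta$
\end{tabular}
\end{center}
Throughout, $q>1$ and $\alpha,\beta>0$. The other rates may depend on $N$,
provided that
\begin{equation}\label{assume}
0<c_-\le c_i\le c_+,\qquad 0\le\gamma,\delta\le\Gamma q^{-N/2}
\end{equation}
for fixed $c_\pm$ and $\Gamma$. We call the case $c_i=1$, $\gamma=\delta=0$
the \emph{standard model}. It is the one treated in \cite{BECE}.

We put $p=1/q$ and $(z;p)_n=\prod_{k=0}^{n-1}(1-zp^k)$. Several arguments
before the semicolon denote a product of such factors. We also need
\begin{equation}
\vartheta(m)=\sum_{k\in\Z}q^{-(k-m)^2},\qquad
\varrho(m)=\frac{\vartheta(m-\frac12)}{\vartheta(m)}.
\end{equation}

\section{The normalisation and the current}\label{sec:Z}

This section concerns the standard model. Reflecting the lattice and
exchanging particles with holes interchanges $\alpha$ and $\beta$, so we may
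assume $a\le b$.

\subsection{An exact series}

The steady state weights are matrix products \cite{DEHP}, evaluated with the
rules $DE-qED=D+E$, $\alpha\bra WE=\bra W$, $\beta D\ket V=\ket V$ and
$\langle W|V\rangle=1$. The normalisation is $Z_N=\bra W(D+E)^N\ket V$ and the
current is $J=Z_{N-1}/Z_N$. In terms of $\hat d=1+(q-1)D$ and
$\hat e=1+(q-1)E$ the rules read
\[
\hat d\hat e-q\hat e\hat d=1-q,\qquad \bra W\hat e=a^{-1}\bra W,\qquad
\hat d\ket V=b^{-1}\ket V .
\]
Let $\hat y=\hat d+\hat e$, so that $D+E=(\hat y-2)/(q-1)$, and let
$y_k=ap^k+q^k/a$.

Suppose that $\bra{W_n}\hat e=q^na^{-1}\bra{W_n}$. Then
$\bra{W_{n+1}}=\bra{W_n}(\hat y-y_n)$ equals $\bra{W_n}(\hat d-ap^n)$, and the
commutation rule shows that it has the same property with $n+1$ in place of
$n$. Starting from $\bra{W_0}=\bra W$ we get
\begin{equation}\label{newton}
\bra W\prod_{j<n}(\hat y-y_j)\ket V=b^{-n}(ab;p)_n .
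\end{equation}

These numbers are reproduced by placing at the points $y_k$, $k\ge0$, the
positive weights
\begin{equation}\label{wk}
w_k=\frac{(pa/b;p)_\infty}{(a^2;p)_\infty}\,(1-a^2p^{2k})
\frac{(a^2,ab;p)_k}{(p,pa/b;p)_k}\Big(\frac ab\Big)^kp^{k^2}.
\end{equation}
This is the measure found by Askey and Ismail for the Al-Salam--Chihara
polynomials with base greater than one \cite{AI}. To verify the claim we use
Rogers' ${}_6\phi_5$ sum with two parameters sent to infinity
\cite[(II.20)]{GR}:
\begin{equation}\label{rogers}
\sum_{l\ge0}(1-Ap^{2l})\frac{(A,B;p)_l}{(p,pA/B;p)_l}\Big(\frac AB\Big)^lp^{l^2}
=\frac{(A;p)_\infty}{(pA/B;p)_\infty}.
\end{equation}
Since $y_k-y_j=q^ka^{-1}(1-p^{k-j})(1-a^2p^{k+j})$, the product
$\prod_{j<n}(y_k-y_j)$ vanishes for $k<n$. For $k=n+l$ it equals
$q^{kn}a^{-n}(a^2p^k;p)_n(p;p)_k/(p;p)_l$. Take $A=a^2p^{2n}$ and $B=abp^n$.
Then $w_k$ times this product is the $l$th term of (\ref{rogers}) multiplied
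by $b^{-n}(ab;p)_n(pA/B;p)_\infty/(A;p)_\infty$, and summing over $l$ gives
(\ref{newton}).

The products in (\ref{newton}) span all polynomials in $\hat y$. Hence
$(q-1)^NZ_N=\sum_kw_k(y_k-2)^N$, that is,
\begin{equation}\label{Zseries}
Z_N=\frac{(ab;p)_\infty}{(p;p)_\infty(q-1)^N}
\sum_{k\ge0}q^{k(N-k)}a^{k-N}b^{-k}F_N(ap^k),
\end{equation}
where
\[
F_N(z)=(1-z)^{2N}(1-z^2)\frac{(pz/a,pz/b;p)_\infty}{(az,bz;p)_\infty}
=\sum_{l\ge0}f_lz^l,\qquad f_0=1 .
\]
Unlike the finite sum of \cite{BECE}, this series involves no cancellations.

\subsection{Expansion in theta functions}

Put $m_n=n/2+\ln(a/b)/(2\ln q)$. Completing the square gives
\begin{equation}\label{Theta}
\Theta_n:=\sum_{k\in\Z}q^{k(n-k)}a^{k-n}b^{-k}
=(ab)^{-n/2}q^{n^2/4+m_0^2}\,\vartheta(m_n).
\end{equation}
Fix $q$ and an integer $L\ge1$. The $L$th derivative of $F_N$ is $O(N^L)$ on
$[0,a]$, so there $F_N(z)=\sum_{l<L}f_lz^l+O(N^Lz^L)$. In (\ref{Zseries}) the
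power $z^l$ produces the terms of $\Theta_{N-l}$ with $k\ge0$. The missing
terms add up to $O(a^{-N})$, which is negligible beside $\Theta_{N-L}$.
Therefore
\begin{equation}\label{Zexp}
Z_N=\frac{(ab;p)_\infty}{(p;p)_\infty(q-1)^N}
\Big[\sum_{l<L}f_l\,\Theta_{N-l}+O(N^L\Theta_{N-L})\Big].
\end{equation}
This is an expansion to all orders in $Nq^{-N/2}$. Its first term gives
\begin{equation}\label{Jfixed}
J=(q-1)\sqrt{ab}\;q^{-N/2+1/4}\,\varrho(m_N)\,\big[1+O(Nq^{-N/2})\big].
\end{equation}

The factor $\varrho$ is absent from (\ref{old}). It is lost in appendix C of
\cite{BECE}, where a Gaussian sum of bounded width is replaced by an
integral.\footnote{The asymptotic normalisation in \cite{BECE} also has
$(p;p)_\infty$ in the numerator instead of the denominator. This does not
affect the current.} With $r=e^{-\pi^2/\ln q}$, Poisson summation and the
Jacobi triple product give
\begin{equation}\label{rhoprod}
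\varrho(m)=\prod_{n\ge1}
\frac{1-2r^{2n-1}\cos2\pi m+r^{4n-2}}{1+2r^{2n-1}\cos2\pi m+r^{4n-2}}.
\end{equation}
So (\ref{old}) is asymptotically exact only if $\cos2\pi m_0=0$. Otherwise
$q^{N/2}J$ has different limits for even and odd $N$, and (\ref{old}) gives
their geometric mean. For $\alpha=\beta$ the correction is a few parts in a
million at $q=2$, about five per cent at $q=10$, and unbounded as
$q\to\infty$.

As a check, take $\alpha=\beta$ and $q$ large. Then (\ref{Jfixed}) becomes
$\frac12\alpha q^{(1-N)/2}$ for odd $N$ and $2\alpha q^{-N/2}$ for even $N$.
Both forms are already visible in $Z_1=2/\alpha$ and
$Z_2=(q+3)/\alpha^2+2/\alpha$.

\subsection{Crossover to symmetric exclusion}

Positivity of the series also lets $q$ vary with $N$. Define $\theta>0$ by
$\theta\tanh\theta=\frac14N\ln q$. We prove in appendix A that for fixed
$\alpha$ and $\beta$, as $N\to\infty$,
\begin{equation}\label{Junif}
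J=\frac{(q-1)\sqrt{ab}\;q^{1/4}\varrho(m_N)}{4\sinh^2\theta}\,[1+o(1)]
\qquad\text{uniformly in }1<q<\infty .
\end{equation}
For $N\ln q\to0$ this is the diffusive current $1/N$. For $N\ln q$ of order
one it is the current of the stationary viscous Burgers equation, as expected
for weak asymmetry \cite{ED}. For fixed $q$ it agrees with (\ref{Jfixed}).

\section{Reduction of the dynamics to a deformed oscillator}\label{sec:red}

We now fix $q$ and treat the general model (\ref{assume}). Let $Q_t$ be the
net number of particles which enter at the left up to time $t$. Let $\cL_s$ be
the Markov generator, acting on functions of the configuration, with its
off-diagonal entries multiplied by $e^{s}$ for entry at site $1$ and by
$e^{-s}$ for exit there. Then $e^{t\cL_s}1=\langle e^{sQ_t}\rangle$. We allow
complex $s$ with $|s|\le s_0$ and put
\[
\eps=q^{-N/4}.
\]
Positive constants $c$ and $C$ depend only on
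$q,\alpha,\beta,c_\pm,\Gamma$ and $s_0$.

\subsection{The closed system}

The hopping part $\cL^{\rm b}$ of the generator conserves $M$. Whatever the
$c_i$, it satisfies detailed balance with respect to the kink states \cite{SS}
\begin{equation}\label{pi}
\pi_M(\tau)=\frac{p^{\sum_ii\tau_i}}{\Omega_M},\qquad
\Omega_M=p^{M(M+1)/2}\pbinom NM .
\end{equation}
Here $\pbinom NM=(p;p)_N/[(p;p)_M(p;p)_{N-M}]$ lies between $1$ and
$1/(p;p)_\infty$. Writing $\pi_M(f)$ for an average, we have
\begin{equation}\label{hole}
\pi_M(\sigma_1)=\frac{p^M-p^N}{1-p^N}.
\end{equation}
For $c_i=1$ and $0<M<N$ the spectral gap of $-\cL^{\rm b}$ is
$1+q-2\sqrt q\cos(\pi/N)$ \cite{KN,LL}. The Dirichlet form is increasing in
each $c_i$, so in general the gap is at least $c_-(\sqrt q-1)^2$.

\subsection{The effective walk}

The bulk thus relaxes quickly, and one expects the kink to perform a slow
random walk, in the spirit of domain wall theory \cite{KSKS}. The rates of
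this walk are not the averages of the boundary rates in $\pi_M$, because the
reservoirs deplete the rare excitations which reach them. The correct rates
involve
\[
\kappa_L=\Big(1+\alpha\sum_{i=1}^{N-1}\frac{q^{-i}}{c_i}\Big)^{-1},\qquad
\kappa_R=\Big(1+\beta\sum_{i=1}^{N-1}\frac{q^{i-N}}{c_i}\Big)^{-1}.
\]
Set $\hat\alpha=\kappa_L\alpha$, $\hat\beta=\kappa_R\beta$ and
\begin{equation}\label{params}
\omega=\sqrt{\hat\alpha\hat\beta}\;q^{-N/2},\quad
m=\frac N2+\frac{\ln(\hat\alpha/\hat\beta)}{2\ln q},\quad
\bar\gamma=\frac{\kappa_L\gamma}\omega,\quad
\bar\delta=\frac{\kappa_R\delta}\omega .
\end{equation}
Then $c\eps^2\le\omega\le C\eps^2$, and $m-N/2$, $\bar\gamma$, $\bar\delta$
are bounded. In the standard model $\hat\alpha=(q-1)a$, $\hat\beta=(q-1)b$ and
$m=m_N$, up to terms $O(q^{-N})$.

The position of the kink is $x=M-m$, so that $\hat\alpha q^{-M}=\omega q^{-x}$
and $\hat\beta q^{M-N}=\omega q^x$. On the whole lattice $x\in\Z-m$ define
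\begin{multline}\label{K}
(K_s\varphi)(x)=(q^x+q^{-x}+\bar\gamma+\bar\delta)\varphi(x)\\
-(e^sq^{-x}+\bar\delta)\varphi(x+1)-(q^x+e^{-s}\bar\gamma)\varphi(x-1).
\end{multline}
The operator $-K_0$ generates a walk which steps up at rate
$q^{-x}+\bar\delta$ and down at rate $q^x+\bar\gamma$.

To relate $K_s$ to $\cL_s$ we add boundary layers to $\varphi(x)$. This is an
instance of the perturbed test function method \cite{Kurtz}. Let
\[
X=\sum_ih_i\sigma_i,\quad h_i=\hat\alpha\sum_{j=i}^{N-1}\frac{q^{-j}}{c_j},
\qquad
\tilde X=\sum_i\tilde h_i\tau_i,\quad
\tilde h_i=\hat\beta\sum_{j=1}^{i-1}\frac{q^{j-N}}{c_j}.
\]
Note that $1-h_1=\kappa_L$ and $h_N=\tilde h_1=0$. The function $\tilde X$ is
the mirror image of $X$, where mirroring means reflecting the lattice and
exchanging particles with holes.

The net rate at which holes cross from $i$ to $i+1$ is
$c_i[q\sigma_i-\sigma_{i+1}-(q-1)\sigma_i\sigma_{i+1}]$. Multiply by
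$h_{i+1}-h_i$ and sum over $i$. The $c_i$ cancel and the linear terms
telescope, leaving
\begin{equation}\label{LX}
\cL^{\rm b}X=\hat\alpha(Y-\sigma_1),\qquad
Y=q^{1-N}\sigma_N+(q-1)\sum_{i<N}q^{-i}\sigma_i\sigma_{i+1}.
\end{equation}
In particular $\pi_M(Y)=\pi_M(\sigma_1)$. The gain is that $Y$ fluctuates far
less than $\sigma_1$.

Write $\nabla_\pm\varphi(x)=e^{\pm s}\varphi(x\pm1)-\varphi(x)$, and let
$u=\nabla_+\varphi$ and $v(x)=\varphi(x-1)-\varphi(x)$. Our trial function is
\begin{equation}\label{U}
U=\varphi(x)+Xu(x)+\tilde Xv(x).
\end{equation}
Put $X'=X-h_1\sigma_1$. Hopping contributes $\hat\alpha(Y-\sigma_1)u$ and its
mirror image to $\cL_sU$. Entry at site $1$ contributes
\[
\alpha\sigma_1\big[(1-h_1)u+X'\nabla_+u+\tilde X\nabla_+v\big],
\]
whose first term cancels $-\hat\alpha\sigma_1u$. Since
$e^{-s}u(x-1)=-\nabla_-\varphi(x)$, exit at site $1$ contributes
\[
\gamma\tau_1\big[(1-h_1)\nabla_-\varphi+X'\nabla_-u+\tilde X\nabla_-v\big].
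\]
The right boundary gives the mirror images, its own moves carrying no counting
factor. We arrive at the exact identity
\begin{equation}\label{ident}
\cL_sU=-\omega K_s\varphi+r_L+r_R,
\end{equation}
where
\begin{multline}\label{rL}
r_L=\hat\alpha(Y-q^{-M})u
+\sigma_1\big[\alpha X'\nabla_+u+\alpha\tilde X\nabla_+v
-\kappa_L\gamma\nabla_-\varphi\big]\\
+\gamma\tau_1\big[X'\nabla_-u+\tilde X\nabla_-v\big]
\end{multline}
and $r_R$ is the corresponding expression at the right boundary.

\subsection{The resolvent estimate}

We compare the two operators on one Hilbert space. Let $\mu$ be the product
measure with fugacity $q^{m+1/2-i}$ at site $i$. Conditioned on $M$ it equals
$\pi_M$. By (\ref{pi}), the probability it gives to $M$ particles lies between
$cg(x)$ and $Cg(x)$, where $g(x)=q^{-x^2/2}$. Let $\Pi f=\pi_M(f)$ be the
orthogonal projection of $L^2(\mu)$ onto functions of $M$, and set
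\[
\mathcal H=(1-\Pi)L^2(\mu)\;\oplus\;\ell^2(\Z-m,g).
\]
We identify $L^2(\mu)$ with the subspace in which the second component
vanishes outside $0\le M\le N$. The two norms on this subspace are equivalent
uniformly in $N$. The operator $K_s$ acts in the second summand. Each
resolvent is extended by zero to the rest of $\mathcal H$.

Our main result is the following. \emph{There are constants $\zeta$ and $C$
such that, for all rates obeying (\ref{assume}) and all $|s|\le s_0$,}
\begin{equation}\label{main}
\big\|(\zeta-\cL_s/\omega)^{-1}-(\zeta+K_s)^{-1}\big\|_{\mathcal H}
\le CN\eps .
\end{equation}
It is proved in appendix B by bounding the remainders in (\ref{ident}).

\section{Properties of the reverse bias phase}\label{sec:phase}

The passage from (\ref{main}) to (\ref{ness}), (\ref{spec}) and (\ref{cum})
below is made in appendix C.

\subsection{Steady state and density profile}

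Let $\nu$ be the stationary distribution of the walk, given by
\begin{equation}\label{nu}
\frac{\nu(x+1)}{\nu(x)}=\frac{q^{-x}+\bar\delta}{q^{x+1}+\bar\gamma}.
\end{equation}
The steady state $P$ of the exclusion process satisfies
\begin{equation}\label{ness}
\sum_\tau\big|P(\tau)-\nu(M-m)\,\pi_M(\tau)\big|\le CN\eps .
\end{equation}
For $\gamma=\delta=0$ we find $\nu(x)=q^{-x^2}/\vartheta(m)$. The exponent is
twice that of the equilibrium weight $g(x)$. So although the current is
exponentially small, the steady state does not approach a product measure.

The density follows. Removing the particle at $i$ in (\ref{pi}) gives
\[
\pi_M(\tau_i)=p^{i-M}\frac{1-p^M}{1-p^{N-M+1}}\big[1-\pi_{M-1}(\tau_i)\big].
\]
On iteration the products of fractions stay below $1/(p;p)_\infty$ and tend to
one. Hence for bounded $x$ and $i-m$,
\[
\pi_M(\tau_i)=\sum_{n\ge1}(-1)^{n-1}p^{n(i-M)+n(n-1)/2}+o(1).
\]
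For $\gamma=\delta=0$ we have $\sum_x\nu(x)q^{nx}=q^{n^2/4}\varrho_n$, where
$\varrho_n=\varrho(m)$ for odd $n$ and $\varrho_n=1$ for even $n$. The double
sum converges absolutely, so for bounded $i-m$
\begin{equation}\label{profile}
\langle\tau_i\rangle=\sum_{n\ge1}(-1)^{n-1}\varrho_n\,
q^{-n^2/4-n(i-m-1/2)}+o(1).
\end{equation}
This is the sigmoid anticipated in \cite{BECE}. If $i=m+\frac12$ the sum is
$\frac12\vartheta(0)-\frac12[\vartheta(0)-1]=\frac12$, as symmetry requires.

\subsection{The low-lying spectrum}

For real $s$ the eigenvalues $\lambda_0(s)<\lambda_1(s)<\cdots$ of $K_s$ are
real and simple, with $\lambda_0(0)=0$. Order the eigenvalues
$\mathcal E_n(s)$ of $-\cL_s$ by increasing real part. For each fixed $n$ and
large $N$, the eigenvalue $\mathcal E_n(s)$ is real and simple, and
\begin{equation}\label{spec}
\mathcal E_n(s)=\omega\big[\lambda_n(s)+O(N\eps)\big].
\end{equation}
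In particular the spectral gap is asymptotic to $\omega\lambda_1(0)$.

For $\gamma=\delta=0$ we can give an explicit equation for the $\lambda_n$.
After symmetrisation (appendix C) the problem with eigenvalue
$\lambda=-\Lambda$ is
\begin{equation}\label{osc}
(q^x+q^{-x}+\Lambda)\psi(x)=\sqrt{qe^s}\,[\psi(x+1)+\psi(x-1)].
\end{equation}
For $qe^s=1$ this is, up to signs, the difference equation of the modular
oscillator. We adapt the Wronskian method which Kashaev and Sergeev applied to
that case \cite{KS}.

Put $\psi_+(x)=(qe^s)^{x/2}q^{-x(x+1)/2}\Phi(q^{-x})$. It solves (\ref{osc})
if
\[
(1+\Lambda y+y^2)\Phi(y)=\Phi(qy)+e^sy^2\Phi(y/q).
\]
Thus $\Phi(y)=\sum_n\phi_ny^n$, with $\phi_{-1}=0$, $\phi_0=1$ and
\begin{equation}\label{phin}
(q^n-1)\phi_n=\Lambda\phi_{n-1}+(1-e^sq^{2-n})\phi_{n-2}.
\end{equation}
The coefficients decay faster than any exponential, so $\Phi$ is entire in
$y$, $\Lambda$ and $s$. The solution $\psi_+(x)$ decays as $x\to+\infty$, and
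the solution $\psi_+(-x)$ decays as $x\to-\infty$. An eigenvector has zero
Wronskian with both. Hence $-\Lambda$ is an eigenvalue exactly when their own
Wronskian vanishes on $\Z-m$.

That Wronskian is $(qe^s)^{-1/2}q^{-x(x+1)}\cW(q^{-x})$, where
\[
\cW(y)=\Phi(y)\Phi(q/y)-e^s\Phi(y/q)\Phi(1/y)=\sum_{n\in\Z}\cW_ny^n .
\]
It is unchanged by $x\to x+1$ for all real $x$, which forces
$\cW_{n+2}=q^{-n-2}\cW_n$. So $\cW_{2k}=q^{-k(k+1)}\cW_0$ and
$\cW_{2k-1}=q^{-k^2}\cW_{-1}$, and
\[
\cW(q^m)=q^{m^2-m}\vartheta(m)\,[\,j\,\cW_0+\cW_{-1}],\qquad
j=q^{1/4}\varrho(m).
\]
Reading off $\cW_0$ and $\cW_{-1}$, we conclude that the numbers
$-\lambda_n(s)$ are precisely the roots $\Lambda$ of
\begin{equation}\label{speceq}
j\sum_{n\ge0}(q^n-e^sq^{-n})\phi_n^2
+\sum_{n\ge0}(q^{n+1}-e^sq^{-n})\phi_n\phi_{n+1}=0 .
\end{equation}
The boundary rates, the disorder and the parity of $N$ enter this equation
only through $j$.

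\subsection{Current statistics}

By the Perron--Frobenius theorem,
$t^{-1}\ln\langle e^{sQ_t}\rangle\to-\mathcal E_0(s)$ for real $s$. So
(\ref{spec}) gives the generating function of the current. The estimate may be
differentiated, and the $k$th cumulant obeys
\begin{equation}\label{cum}
\lim_{t\to\infty}t^{-1}\langle Q_t^k\rangle_c
=\omega\big[-\lambda_0^{(k)}(0)+O(N\eps)\big].
\end{equation}
First-order perturbation theory in (\ref{K}) gives the mean:
\begin{equation}\label{Jgen}
J=\omega\Big[\sum_x\nu(x)q^{-x}-\bar\gamma+O(N\eps)\Big].
\end{equation}

There are two checks. For $\gamma=\delta=0$ the sum equals $j$, and we recover
the leading term of (\ref{Jfixed}) without using matrix products. For
$\bar\gamma\bar\delta=q$ the ratio (\ref{nu}) is $q^{-x}/\bar\gamma$, so the
leading term vanishes. This condition is the same as
$\alpha\beta=\gamma\delta q^{N-1}$, which is the exact condition for detailed
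balance.

For $\gamma=\delta=0$ the higher cumulants follow by expanding (\ref{speceq})
in $\Lambda$ and $\xi=e^s-1$. To first order, (\ref{phin}) gives for $n\ge1$
\[
\phi_n=\frac{q^{-\lfloor(n-1)^2/4\rfloor}}{q^n-1}\times
\begin{cases}\Lambda&n\text{ odd},\\-\xi&n\text{ even},\end{cases}
\]
and this is exact for $n=1$. Define
\[
S=\sum_{n\ge1}\frac{q^{-n(n-1)/2}}{q^n-1},\qquad
S_{\rm o},\,S_{\rm e}=\sum_{\substack{n\ge1\\ n\text{ odd, even}}}
q^{-n^2/2}\,\frac{q^n+1}{q^n-1}.
\]
Up to cubic terms we then have
\[
\cW_0=-\xi+q^{-1/2}S_{\rm o}\Lambda^2+S_{\rm e}\xi^2,\qquad
\cW_{-1}=\Lambda-2S\Lambda\xi .
\]
For the second expression we used
\[
\frac{q^{2n+1}-1}{(q^n-1)(q^{n+1}-1)}=\frac{q^n}{q^n-1}+\frac1{q^{n+1}-1}.
\]
Solving $j\cW_0+\cW_{-1}=0$ gives
$\Lambda=j\xi+j\xi^2(2S-S_{\rm e}-\varrho^2S_{\rm o})+O(\xi^3)$. The Fano
factor $\mathcal F$, the ratio of the second cumulant to the first, is
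therefore
\begin{equation}\label{fano}
\mathcal F=1-2\sum_{n\ge1}q^{-n^2/2}\,\frac{q^{n/2}-1}{q^{n/2}+1}
-2\big[\varrho(m)^2-1\big]S_{\rm o}+O(N\eps).
\end{equation}

If we let $q\to1$ after $N\to\infty$, the sum becomes a Gaussian integral
equal to $\frac14$, and $\mathcal F\to\frac12$. This differs from the value
$\frac13$ for symmetric exclusion \cite{DDR}. If instead $q\to\infty$ in the
standard model with $\alpha=\beta$, then $\mathcal F\to1$ for even $N$ and
$\mathcal F\to\frac12$ for odd $N$. These are the values for a cycle with one
slow step and with two equal slow steps respectively.

\subsection{The mixing time}

Let $d_N(t)$ be the total variation distance from the steady state at time
$t$, maximised over initial configurations. Let $t_{\rm mix}(\eta)$ be the
first time at which $d_N\le\eta$. Take $N\to\infty$ along any sequence on
which $m$ modulo $1$, $\bar\gamma$ and $\bar\delta$ converge. In the standard
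model it suffices to fix the parity of $N$. Let $d(t)$ be the corresponding
distance for the limiting walk, with a supremum over starting points. We show
in appendix D that for every $0<\eta<1$
\begin{equation}\label{mix}
\omega\,t_{\rm mix}(\eta)\longrightarrow
t_*(\eta)=\inf\{t:d(t)\le\eta\}\in(0,\infty).
\end{equation}
We also show that $t_*(\eta)\to0$ as $\eta\to1$. The limit thus depends on
$\eta$, so there is no cutoff.

\section{Discussion}\label{sec:disc}

We have described the reverse bias phase by two independent routes, which
agree on the current. The matrix product route gives the normalisation to all
orders and the current for all $q>1$ at once. The resolvent route shows that,
for fixed $q$, the slow behaviour depends on the rates only through the four
numbers (\ref{params}).

Compared with \cite{BECE}, equation (\ref{Jfixed}) corrects the amplitude of
the current, and (\ref{Jgen}) extends it to disordered bonds and four boundary
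rates. Equations (\ref{profile}) and (\ref{Junif}) supply the density profile
and, for the current at $q>1$, the crossover left open there. Compared with
\cite{GNS}, equation (\ref{mix}) replaces logarithmic asymptotics by a limit
for the mixing time itself. That work already uses a birth-and-death chain, as
a comparison process for an upper bound. The authors of \cite{dGFS} asked
whether reverse bias leaves a trace in the steady state when the opposing
rates are exponentially small. Equations (\ref{nu}) and (\ref{ness}) answer
this for rates up to order $q^{-N/2}$. Resolvents have been used to
characterise metastability in general \cite{LMS}. The ingredients specific to
the present problem are the trial function (\ref{U}) and the measure $\mu$, in
which the irreversible moves are a small perturbation.

Some questions remain. The gap is given as a root of the entire function
(\ref{speceq}), and we have no closed form for it. The error $Nq^{-N/4}$ is
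probably not optimal for eigenvalues, in view of (\ref{Jfixed}). Finally,
(\ref{main}) is proved only for fixed $q$, so it does not describe how the
Fano factor passes from $\frac13$ to $\frac12$ as $N\ln q$ grows.

\section*{Appendix A: Uniform estimate of the current}
\setcounter{equation}{0}\def\theequation{A\arabic{equation}}

It suffices to prove (\ref{Junif}) along sequences $q=q_N$ for which either
$q\ge q_0>1$ or $q\to1$. Put $h=\ln q$. In this appendix constants depend only
on $\alpha$, $\beta$ and $q_0$.

Suppose $q\ge q_0$. Then $a$ and $b$ stay away from $1$, while $p/a$, $p/b$
and $m_0$ are bounded. Hence $|F_N(z)-1|\le CNz$ on $[0,a]$. Also
$q^{-1/4}\le\vartheta\le C$, so $\Theta_{N-1}/\Theta_N\le Cq^{(1-N)/2}$. The
terms with $k<0$ form a fraction at most $Cq^{1/4-m_N^2}$ of $\Theta_N$. The
relative error in (\ref{Zexp}) with $L=1$ therefore tends to zero uniformly.
Finally $\theta-Nh/4=\theta(1-\tanh\theta)\to0$, so
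$4\sinh^2\theta\sim q^{N/2}$.

Now suppose $q\to1$. Then $a$, $b$ and, by (\ref{rhoprod}), $\varrho$ tend to
one. Write $ap^k=e^{-2t_k}$, so that $t_k=t_0+kh/2$ with $ch\le t_0\le Ch$.
We have
\[
(q-1)^nZ_n=\sum_kA_k,\qquad A_k=w_k(4\sinh^2t_k)^n .
\]
By (\ref{wk}), $w_{k+1}/w_k$ is $e^{-4t_k+O(h)}$ times three ratios of the
form $(1-e^{-z})/(1-e^{-z'})$, with $|z-z'|\le Ch$ and $z,z'\ge ct_k$. The
logarithm of each ratio is $O(h/t_k)$. For $n=N$ or $N-1$ the mean value
theorem then gives
\begin{equation}\label{ratio}
\ln(A_{k+1}/A_k)=[N+O(1)]\,h\coth t-4t
\quad\text{for some }t\in[t_k,t_{k+1}].
\end{equation}

Let $\chi=\tanh\theta$. Then $Nh\coth\theta=4\theta$ and
$\chi^2/h\ge c\min(N,1/h)\to\infty$. Fix a small $\eta>0$. Since $\coth$ is
decreasing and $h/\chi=o(\chi)$, for large $N$ the right side of
(\ref{ratio}) is at most $-3\eta\chi$ when $t\ge\theta+\eta\chi$. It is at
least $3\eta\chi$ when $t\le\theta-\eta\chi$.

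Compare each term having $|t_k-\theta|>2\eta\chi$ with the term
$\lfloor\eta\chi/h\rfloor$ places nearer to $\theta$. This shows that such
terms carry a fraction at most
$2\exp(-3\eta\chi\lfloor\eta\chi/h\rfloor)\to0$ of either sum. For the other
terms $\sinh t_k=[1+O(\eta)]\sinh\theta$. As $\eta$ is arbitrary,
$Z_{N-1}/Z_N\sim(q-1)/(4\sinh^2\theta)$, as required.

\section*{Appendix B: Proof of the resolvent estimate}
\setcounter{equation}{0}\def\theequation{B\arabic{equation}}

Unmarked norms are those of $L^2(\mu)$ or $\ell^2(g)$, and $\|\cdot\|_M$ is
that of $L^2(\pi_M)$.

\paragraph{The operator $K_s$.}
Let $T$ be multiplication by $q^x+q^{-x}$ and write $K_s=T-B$, on the domain
of $T$. We have
\begin{equation}\label{shift}
\sqrt{g(x)}=q^{lx/2+l^2/4}\sqrt{g(x+l)}.
\end{equation}
In the orthonormal coordinates $\psi=\sqrt g\,\varphi$, the entries of $B$ in
row $x$ are therefore $O(q^{|x|/2})$. Thus
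$\|B\varphi\|\le C\|T^{1/2}\varphi\|$, and $\|B(T+\zeta)^{-1}\|\le\frac12$ for
large $\zeta$. By a Neumann series, $G=(K_s+\zeta)^{-1}$ exists and
\begin{equation}\label{TG}
\|TG\|\le2 .
\end{equation}
In particular $G$ is compact. Since
$|\langle\varphi,B\varphi\rangle|\le C\|\varphi\|\|T^{1/2}\varphi\|$, the
numerical range of $K_s+\zeta$ lies in the sector $|\arg z|\le\pi/4$ for large
$\zeta$.

\paragraph{The operator $\cL_s$.}
Write $H=-\cL_s/\omega=H_0-H_1$, where
\[
\omega H_0=-\cL^{\rm b}+\alpha\sigma_1+\beta\tau_N .
\]
This is a sum of non-negative self-adjoint operators in $L^2(\mu)$. Let
$\|f\|_+^2=\langle f,H_0f\rangle+\|f\|^2$. The gap of the closed system gives
\begin{equation}\label{small}
\|(1-\Pi)f\|+\|\sigma_1f\|+\|\tau_Nf\|\le C\eps\|f\|_+ .
\end{equation}

Let $f^{(1)}$ be $f$ evaluated after flipping site $1$. The left boundary part
of $\omega H_1f$ is
$\alpha e^s\sigma_1f^{(1)}+\gamma\tau_1(e^{-s}f^{(1)}-f)$. The fugacity
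$z_1=q^{m-1/2}$ is of order $\eps^{-2}$, so
\[
\|\sigma_1f^{(1)}\|=z_1^{-1/2}\|\tau_1f\|\le C\eps\|f\|,\qquad
\|\tau_1f^{(1)}\|=z_1^{1/2}\|\sigma_1f\|\le C\|f\|_+ .
\]
Combine these with (\ref{small}), $\gamma\le C\omega$ and the mirror
estimates. We get $|\langle f,H_1f\rangle|\le C\|f\|_+\|f\|$. For a large
constant $\zeta$ it follows that
\[
{\rm Re}\langle f,(H+\zeta)f\rangle\ge\tfrac12\|f\|_+^2,
\]
and that the numerical range of $H+\zeta$ also lies in $|\arg z|\le\pi/4$.
Define the dual norm $\|w\|_-=\sup_f|\langle f,w\rangle|/\|f\|_+$ and let
$R=(H+\zeta)^{-1}$. Taking $f=Rw$ in the last inequality gives
\begin{equation}\label{dual}
\|Rw\|\le2\|w\|_- .
\end{equation}
We always have $\|w\|_-\le\|w\|$. By (\ref{small}) this improves to
$C\eps\|w\|$ if $w$ lies in the range of $1-\Pi$, $\sigma_1$ or $\tau_N$.

\paragraph{The remainders.}
Filling one hole, filling two holes, or moving a particle from $i$ to $1$ in
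(\ref{pi}) gives, for $i\ne k$,
\begin{gather*}
\pi_M(\sigma_i)\le q^i\,\frac{\Omega_{M+1}}{\Omega_M}\le Cq^{i-M},\qquad
\pi_M(\sigma_i\sigma_k)\le q^{i+k}\,\frac{\Omega_{M+2}}{\Omega_M}
\le Cq^{i+k-2M},\\
\pi_M(\sigma_1\tau_i)\le q^{1-i},
\end{gather*}
where $\Omega_M=0$ for $M>N$. Also $h_i\le Cq^{-i}$ and
$\tilde h_i\le Cq^{i-N}$.

Each term of $Xu$ and of $r_L$ is a bounded multiple of $A\,\varphi(x+l)$ for
some function $A$ of the configuration. The triangle inequality and the
estimates just given yield $\|A\|_M\le CA_0q^{kx}$, with the following values.
\begin{center}
\begin{tabular}{c|c|c|c}
$A$&$A_0$&$k$&shifts $l$\\ \hline
$X$&$\eps$&$-1/2$&$0,1$\\
$Y-q^{-M}$&$N\omega$&$-1$&$0,1$\\
$\sigma_1X'$&$\omega$&$-1$&$0,1,2$\\
$\sigma_1\tilde X$&$\omega$&$0$&$-1,0,1$\\
$\gamma\sigma_1$&$\omega$&$0$&$-1,0$\\
$\gamma\tau_1X'$&$\omega\eps$&$-1/2$&$-1,0,1$\\
$\gamma\tau_1\tilde X$&$\omega\eps$&$1/2$&$-2,-1,0$
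\end{tabular}
\end{center}
In every case $|k+l/2|\le1$. So by (\ref{shift}) the term has norm at most
$CA_0\|T\varphi\|$.

The first row and its mirror image give
$\|U-\varphi\|\le C\eps\|T\varphi\|$ in $L^2(\mu)$. In the second row,
$\pi_M(Y-q^{-M})=O(q^{-N})$ by (\ref{hole}) and (\ref{LX}). The projection of
that term under $\Pi$ thus has norm at most $C\omega^2\|T\varphi\|$, and the
rest gains a factor $\eps$ in the dual norm. The next three rows gain a factor
$\eps$ because they contain $\sigma_1$. The last two already have one. With
the mirror terms,
\begin{equation}\label{rem}
\|r_L+r_R\|_-\le CN\omega\eps\|T\varphi\| .
\end{equation}

\paragraph{Conclusion.}
Take $w\in\ell^2(g)$ and $\varphi=Gw$. On $0\le M\le N$, identity
(\ref{ident}) reads
\[
(H+\zeta)U=w+\zeta(U-\varphi)-(r_L+r_R)/\omega .
\]
By (\ref{TG}), (\ref{dual}) and (\ref{rem}) we obtain
$\|Rw-\varphi\|\le CN\eps\|w\|$ in $L^2(\mu)$. Outside $0\le M\le N$ we have
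$T\ge c/\omega$, so that part of $\varphi$ has norm at most $C\omega\|w\|$.
For $w$ in the first summand of $\mathcal H$ we have $Gw=0$, and
$\|Rw\|\le C\eps\|w\|$ by (\ref{dual}). This proves (\ref{main}).

\section*{Appendix C: Spectral consequences}
\setcounter{equation}{0}\def\theequation{C\arabic{equation}}

Let $1_L$ project onto $|x|\le L$ and let $K^L=1_LK_s1_L$. For $\varphi=Gw$ we
have $(K^L+\zeta)1_L\varphi=1_Lw+1_LB(1-1_L)\varphi$. By (\ref{TG}) the last
term is $O(q^{-L/2})\|w\|$, and so is $(1-1_L)\varphi$. Hence
$(K^L+\zeta)^{-1}1_L\to G$ in norm.

For real $s$, replace each pair of opposite off-diagonal entries of $B$ by
their geometric mean. This gives a self-adjoint operator obeying the same
bounds, whose finite sections are similar to $K^L$. The two operators
therefore have the same eigenvalues, with the same algebraic multiplicities.
The eigenvalues are simple, because the Wronskian of two eigenvectors of the
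symmetric operator is constant and tends to zero at infinity. For
$\gamma=\delta=0$ the symmetric form is (\ref{osc}). At $s=0$ the matrices
$-K^L$ generate killed walks and $K_01=0$, so $\lambda_0(0)=0$.

The parameters ($m$ modulo $1$, $\bar\gamma$, $\bar\delta$, $s$) range over a
compact set. In the coordinates $\psi$, the resolvent identity and (\ref{TG})
show that $G$ depends continuously on them in norm. For real $s$, it follows
that $(G-z)^{-1}$ is uniformly bounded outside small discs about $0$ and about
finitely many of the points $1/(\lambda_n+\zeta)$.

By (\ref{main}), $(R-z)^{-1}-(G-z)^{-1}=O(N\eps)$ outside these discs.
Integrate round each disc about a point $1/(\lambda_n+\zeta)$. The spectral
projections of $R$ and $G$ differ by $O(N\eps)$, so both have rank one and the
eigenvalues differ by $O(N\eps)$ \cite{Kato}. The eigenvalue of $R$ is real,
since $H$ is real. All other eigenvalues of $H+\zeta$ are as large in modulus
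as we please, if the disc about $0$ is small. By the sector condition their
real parts are then large too. This proves (\ref{spec}).

The argument for $\lambda_0$ holds equally for $s$ in a fixed complex
neighbourhood of $0$, where both eigenvalues are analytic. Cauchy's formula
gives (\ref{cum}).

At $s=0$ the spectral projection of $H$ for the eigenvalue zero sends $f$ to
the constant $\sum_\tau P(\tau)f(\tau)$. By (\ref{nu}),
$\nu(x)\le C^{1+|x|}g(x)$, so $\varphi\mapsto\sum_x\nu(x)\varphi(x)$ is
bounded on $\ell^2(g)$. It annihilates the range of $K_0$, and so gives the
corresponding projection for $K_0$. Comparing the two projections on all $f$
with $|f|\le1$ proves (\ref{ness}).

\section*{Appendix D: The mixing time}
\setcounter{equation}{0}\def\theequation{D\arabic{equation}}

Here $s=0$, and distances between distributions are in total variation.

\paragraph{The walk.}
Applying (\ref{K}) to the function $T(x)=q^x+q^{-x}$ gives
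$-K_0T\le C-cT^2$. The walk is therefore non-explosive. Dynkin's formula,
Jensen's inequality and comparison with $\dot y=C-cy^2$ show that its
transition probabilities obey
\begin{equation}\label{down}
\sup_x\sum_{x'}P_t(x,x')T(x')\le C(1+1/t).
\end{equation}
By irreducibility, $\inf_xP_t(x,x')>0$ for each $x'$ and $t>0$. Consequently
$d(t)<1$ for $t>0$, and $d$ tends to zero, decreasing strictly while it is
positive. Also $d(t)\to1$ as $t\to0$, because $\inf_x\nu(x)=0$. Hence
$0<t_*(\eta)<\infty$, and $t_*(\eta)\to0$ as $\eta\to1$. Moreover $d>\eta$
before $t_*(\eta)$ and $d<\eta$ after it.

\paragraph{Starting from a kink state.}
Let $R_z=(H+\zeta-z)^{-1}$ and $G_z=(K_0+\zeta-z)^{-1}$, extended by zero. On
the contour $|\arg(z+1)|=\pi/3$ both are bounded by $C/(1+|z|)$, by the sector
condition. Therefore
\[
R_z-G_z=(1+zR_z)(R-G)(1+zG_z)=O(N\eps).
\]
Integrating against $e^{-tz}$ gives $\|e^{-tH}-e^{-tK_0}\|=O(N\eps)$, locally
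uniformly in $t>0$. The same argument applied to the killed walks $K^L$
identifies $e^{-tK_0}$ with $P_t$.

Evaluation at $x$ has norm $q^{x^2/4}$ on $\ell^2(g)$. Using (\ref{ness}), the
process started from $\pi_M$ is therefore, at time $t/\omega$, at distance
\begin{equation}\label{kink}
\|P_t(x,\cdot)-\nu\|_{\rm TV}+O(N\eps q^{x^2/4})
\end{equation}
from the steady state. The error tends to zero uniformly for
$|x|\le\frac12\sqrt N$.

\paragraph{Arbitrary initial conditions.}
The basic coupling preserves the sitewise order of configurations
\cite{Liggett}. Started from the empty lattice, the distribution thus
increases with time towards the steady state. So $\langle\sigma_1\rangle_t$
decreases, and $\beta\langle\tau_N\rangle_t\le J+\delta\le C\omega$ by
(\ref{Jgen}). Counting particles gives
$\alpha t\langle\sigma_1\rangle_t\le N+C\omega t$. By monotonicity the same
bound holds for every initial condition, and so does its mirror image. Hence
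\begin{equation}\label{quiet}
\langle\sigma_1+\tau_N\rangle_t\le CN^2\omega\qquad
\text{for }t\ge t_1=1/(N\omega).
\end{equation}

The probability of any boundary move between $t_1$ and $t_2=t_1+N^3$ is then
$O(N^5\omega)$. Except on that event the process agrees with the closed
dynamics started at $t_1$ with the same hopping clocks. The closed dynamics
has gap at least $c$, and $\min\pi_M\ge cq^{-N^2/4}$, so at $t_2$ it is within
$Cq^{N^2/8}e^{-cN^3}$ of equilibrium in its sector. The distribution at $t_2$
is thus within $O(N^5\omega)$ of a mixture of the $\pi_M$.

By (\ref{hole}), $\pi_M(\sigma_1+\tau_N)\ge c\,\omega q^{|x|}$. With
(\ref{quiet}), the mean of $q^{|x|}$ in the mixture is $O(N^5)$. So the weight
of $|x|>\frac12\sqrt N$ tends to zero, and (\ref{kink}) applies from time
$t_2$ onwards. Note that $\omega t_2\to0$.

\paragraph{Conclusion.}
Along the chosen sequence, $P_t(x,\cdot)$ and $\nu$ converge for bounded $x$.
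So (\ref{kink}) gives $\liminf d_N(t/\omega)\ge d(t)$.

For the converse let $t'>t$. By (\ref{down}), whose constant is uniform in the
parameters, a time $(t'-t)/2$ brings the walk from any starting point into a
fixed bounded set with probability arbitrarily close to one. Together with the
previous paragraph this gives $\limsup d_N(t'/\omega)\le d(t)$. These two
inequalities and the strict decrease of $d$ prove (\ref{mix}).

\end{document}
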